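\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Non-isotopic tori in $T^4\#(S^2\times S^2)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lin and Wu that $T^4\#(S^2\times S^2)$ contains infinitely many homotopic tori, with a common geometric dual and diffeomorphic complements, no two of which become isotopic under external stabilization. We use a new family of tori, built from products of knots in $T^3$ with a circle. One intersection product in a covering space tells them apart, and also shows that their 2-handles cannot be made homotopic in the complement of the other handles.
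\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Homotopic embedded surfaces in a 4-manifold need not be isotopic. Two things often help to close the gap: a common geometric dual, and the freedom to make \emph{external stabilizations}, that is, to add $S^2\times S^2$ summands in the complement of the surfaces. By Gabai's light bulb theorem \cite{Gab}, homotopic spheres with a common geometric dual are isotopic if the ambient fundamental group has no 2-torsion. Auckly, Kim, Melvin, Ruberman and Schwartz \cite{AKMRS} deduced that a single stabilization suffices for homologous non-characteristic surfaces of equal genus with simply connected complements. Surfaces that inject on $\pi_1$ behave differently. Lin, Wu, Xie and Zhang \cite{LWXZ} used the Dax invariant to distinguish infinitely many homotopic surfaces with a common dual in $\Sigma\times S^2$.

Lin and Wu \cite{LW} studied an obstruction that precedes the Dax invariant. Write $T^2=H_0\cup H_1\cup H_2$, with one 0-handle $H_0$, two 1-handles forming $H_1$, and one 2-handle $H_2$. Let $i,i':T^2\to X$ be homotopic embeddings in a 4-manifold, and isotope $i'$ until it agrees with $i$ on $H_0\cup H_1$. In the exterior $X'$ of $i(H_0\cup H_1)$, the two 2-handles are now disks with the same boundary, and together they define a class in $\pi_2(X')$. Let $S(i,i')$ be the set of classes that arise from all such isotopies. It contains $0$ when $i$ and $i'$ are isotopic.

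\begin{Question}[\cite{LW}]\label{question}
Must $S(i,i')$ contain $0$? In other words, can one always choose the isotopy so that the two 2-handles are homotopic, relative to their boundary, in the complement of the other handles?
\end{Question}

The main theorem of \cite{LW} says that the answer is no. Our purpose is to give an elementary proof of it.

\begin{Theorem}\label{main}
In $X=T^4\#(S^2\times S^2)$ there are embeddings $i_\sigma:T^2\to X$, indexed by $\sigma\in\pi_1(T^2)$, with the following properties.
\begin{enumerate}
\item They are mutually homotopic, their complements are diffeomorphic, and one sphere $G$ is a geometric dual of all of them.
\item If $\sigma_1\neq\sigma_2$, then $0\notin S(i_{\sigma_1},i_{\sigma_2})$. In particular $i_{\sigma_1}$ and $i_{\sigma_2}$ are not isotopic.
\item If $\sigma_1\neq\sigma_2$, then no number of external stabilizations makes $i_{\sigma_1}$ and $i_{\sigma_2}$ isotopic.
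\end{enumerate}
\end{Theorem}

We fix a bijection $\pi_1(T^2)\to\Z$ and index our tori by integers. They are made as follows. Start with a circle factor of $T^3$. Push a finger out of it, once around a second circle factor, and wrap the fingertip $k$ times around the original circle. This gives a knot $K_k\subset T^3$. The torus $\Sigma_k\subset X$ is the connected sum of $K_k\times S^1\subset T^4$ with $\{*\}\times S^2\subset S^2\times S^2$.

\begin{remark}\label{rem:family}
These are not the tori that \cite{LW} constructs by the Norman trick, and we make no claim about those. There is one step in their treatment that we could not confirm. According to \cite[Section 4.2]{LW}, rotating a 1-handle about its core changes the embedded disk $D_0\subset X'$ by a sum $A$ of meridian spheres, with equivariant intersection number $\lambda(A,D_0)=x+x^{-1}-2$, where $x$ is a generator of $\pi_1(T^2)$. The new disk is embedded and Wall's self-intersection $\mu(A)$ is zero. So the formula $\mu(D_0+A)=\mu(D_0)+\mu(A)+\lambda(A,D_0)$ forces $\lambda(A,D_0)$ to vanish modulo the relations $h=h^{-1}$ and $1=0$, which $x+x^{-1}-2$ does not. The value $x-x^{-1}$ would be allowed, but it lies outside the square of the augmentation ideal, where the argument of \cite{LW} needs it to be. Nothing below depends on this remark.
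\end{remark}

\begin{remark}
Our argument applies to continuous homotopies. Hence (3) also holds for topological isotopy, as was anticipated in \cite{LW}.
\end{remark}

Here is the idea of the proof. In the cover of $X$ corresponding to $\pi_1(T^2)$, we intersect the track of a homotopy with a deck translate of itself. For the evident homotopy from $\Sigma_k$ to $\Sigma_l$, the result is $\pm(l-k)$ times an essential circle. For a homotopy whose double points stay in the 2-handle, it is null-homologous. For a loop it is also null-homologous, because the cover has no third homology. So homotopies of the first two kinds can be joined into a loop only if $k=l$. This replaces the generators for fundamental groups of embedding spaces, the barbell diffeomorphisms and the group ring calculations of \cite{LW}.

The ingredients have precedents. Kirk and Livingston \cite{KL} and Schneiderman \cite{Sch} distinguish essential knots by counting crossing changes, labeled by group elements, modulo the contribution of self-homotopies. Our $K_k$ are clasped knots of the kind that such invariants detect. Linking numbers between lifts of a knot are used in \cite{FNOP}. For surfaces, double curves of homotopies underlie the invariants of Freedman and Quinn \cite{FQ} and Stong \cite{Sto}. Miller and Stees \cite{MS} also pass from knots to surfaces by spinning and surgery on a circle. Closest to our method is the work of Niu \cite{Niu}, which lifts homotopies to the cover corresponding to the surface group and counts double curves modulo 2. It produces stably non-concordant surfaces of genus at least two, with a common dual, in other 4-manifolds. We use the integral homology class of the double curves instead of their number, and this is what gives (2).

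Section \ref{sec:prelim} recalls the intersection product and proves the lemma that gives diffeomorphic complements. Section \ref{sec:constr} defines the tori, Section \ref{sec:double} computes the double curves, and Section \ref{sec:proof} deduces Theorem \ref{main}.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and oriented, and homology has integer coefficients. A \emph{geometric dual} of a surface is an embedded sphere with trivial normal bundle that meets the surface once, transversely. In $S^2\times S^2$ we put $G=S^2\times\{*\}$ and $R=\{*\}\times S^2$.

Let $\Phi,\Psi$ be maps from a closed 3-manifold $N$ to a 5-manifold $W$ without boundary. Their intersection product $\Phi\cdot\Psi\in H_1(W)$ depends only on the classes $\Phi_*[N]$ and $\Psi_*[N]$, and it vanishes if the images are disjoint. If the maps are smooth and transverse, it is represented by the oriented 1-manifold $\{(p,q)\mid\Phi(p)=\Psi(q)\}$, mapped to $W$ by $(p,q)\mapsto\Phi(p)$. See \cite[Section VI.11]{Bre}.

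\begin{Lemma}\label{lem:sum}
Let $j,j':T^2\to M$ be homotopic embeddings with trivial normal bundles in a closed 4-manifold. Then the connected sums of pairs
\[
(M,j(T^2))\#(S^2\times S^2,R)\quad\text{and}\quad (M,j'(T^2))\#(S^2\times S^2,R)
\]
are diffeomorphic.
\end{Lemma}

\begin{proof}
Write $T^2=P\cup\Delta$, where $\Delta$ is a disk and $P$ is a punctured torus. We show that the first sum is determined by $(M,j(P))$.

Fix $a\in S^2=\partial D^3$. In $S^4=(S^1\times D^3)\cup(D^2\times S^2)$ lies the unknotted sphere $O=(S^1\times[-a,a])\cup(D^2\times\{\pm a\})$. Replacing $S^1\times D^3$ by a second $D^2\times S^2$ produces $S^2\times S^2$, in which the two copies of $D^2\times\{a\}$ form $R$. Now sum with $(M,j(T^2))$ at a point of the old $D^2\times\{a\}$. Summing with $(S^4,O)$ does not change a pair, so we obtain this description of the first sum: perform surgery on $M$ along $j(\partial P)$, discard $j(\Delta)$, and cap off what remains of $j(P)$ with the new disk $D^2\times\{a\}$. The surgery framing consists of the inward normal of $P$ and the trivialization of the normal bundle of $j$ over $\partial P$ that extends over $\Delta$. As that bundle is trivial, the trivialization also extends over $P$. This property determines it up to homotopy, because every map $P\to SO(2)$ has degree zero on $\partial P$. So the description involves only $(M,j(P))$.

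It remains to recall why $j|_P$ and $j'|_P$ are ambiently isotopic. Drag a small 0-handle of $P$ along the homotopy, so that the two embeddings agree on it. The cores of the 1-handles are then homotopic relative to their ends, hence isotopic by general position. A band with a given core is specified by a normal vector field along the core, and this field is unique up to homotopy relative to the ends because $\pi_1(S^2)=0$. Now apply the isotopy extension theorem.
\end{proof}

\section{Construction of the tori}\label{sec:constr}

Let $S^1=\R/\Z$. On $Y=T^2\times\R^2$ we use coordinates $(u,\theta,z)$, with $u,\theta\in S^1$ and $z=(z_1,z_2)\in\R^2$. Let $m=(m_1,m_2)\in\Z^2$ act on $Y$ by
\[
m\cdot(u,\theta,z)=(u-m_1/4,\ \theta,\ z+m).
\]
The quotient is $T^4$, since the change of coordinate $u\mapsto u+z_1/4$ turns this into the standard action.

Put $e=(1,0)$ and $J=[-\frac1{10},\frac1{10}]\subset S^1$. Let $U\subset\R^2$ be the open $\frac1{10}$-neighborhood of the segment from $0$ to $e$. Call a smooth loop $w:S^1\to U$ \emph{admissible} if it vanishes outside $J$. For such a loop define
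\[
\hat\jmath_w:T^2\to Y,\qquad \hat\jmath_w(u,\theta)=(u,\theta,w(u)),
\]
and let $j_w:T^2\to T^4$ be its projection. This is an immersion, and the $z$-directions trivialize its normal bundle.

\begin{Lemma}\label{lem:graph}
The graph $\hat\jmath_w(T^2)$ meets its translate by $e$ exactly where $u\in J$ and $w(u)=e$. Over $u\in J$, that translate is the graph $z=e$. If $w$ misses $e$, then $j_w$ is an embedding.
\end{Lemma}

\begin{proof}
The translate by $m$ is the graph $z=w(u+m_1/4)+m$. Take $m=e$. If $u\in J$, then $u+\frac14\notin J$, so the translate is $z=e$ there. If $u\notin J$, an intersection would require $w(u+\frac14)=-e$, which is not in $U$. This proves the first two statements. Finally, the only lattice points in $U-U$ are $0$ and $\pm e$. So if the graph misses its translate by $e$, it misses all its nontrivial translates.
\end{proof}

Let $B\subset T^4$ be the image of the ball of radius $\frac1{10}$ about $(\frac12,0,0)\in Y$. The part of $j_w$ with $u\in J$ misses $B$, because its lifts come within $\frac1{10}$ of $z=0$ only for $u\in J\cup(J+\frac14)$. Thus every $j_w$ meets $B$ in the same flat disk, with the same parametrization. Use $B$, and a ball centered on $R$ and disjoint from $G$, to form the connected sum with $(S^2\times S^2,R)$. This turns $j_w$ into a map
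\[
i_w:T^2\to X=T^4\#(S^2\times S^2),
\]
whose part in the second summand is a punctured $R$, parametrized independently of $w$.

For each $k\in\Z$, choose an admissible loop $w_k$ that misses $e$ and winds $k$ times around it. By Lemma \ref{lem:graph}, $i_k:=i_{w_k}$ is an embedding. Its image $\Sigma_k$ is the torus described in the introduction.

For $n\geq0$ let $X_n=X\#n(S^2\times S^2)$, where the new summands are attached in small balls near $z=(\frac12,\frac12)$. These balls miss $G$ and all the $i_w$, so we may regard $i_w$ as a map to $X_n$.

\section{Double curves in a covering space}\label{sec:double}

Fix $n\geq 0$. Performing the connected sums in all lifts of the balls turns $Y\to T^4$ into a $\Z^2$-cover $\hat X\to X_n$. So $\hat X$ is a locally finite connected sum of $T^2\times\R^2$ with copies of $S^2\times S^2$, and the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:homology}
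H_1(\hat X)=H_1(T^2),\qquad H_3(\hat X)=0.
\end{equation}
Let $g$ be the deck transformation given by $e$. Let $\hat\imath_w$ be the lift of $i_w$ obtained from $\hat\jmath_w$, and let $\hat\Sigma_k$ be the image of $\hat\imath_k:=\hat\imath_{w_k}$. Set $W=\hat X\times S^1$, with $g$ acting on the first factor.

\begin{Lemma}\label{lem:loop}
Every loop of maps $f_t:T^2\to X_n$, $t\in S^1$, with $f_0=i_k$ lifts to a loop $\hat f_t$ with $\hat f_0=\hat\imath_k$. Its track
\[
\Phi:T^2\times S^1\to W,\qquad \Phi(p,t)=(\hat f_t(p),t),
\]
satisfies $\Phi\cdot g\Phi=0$.
\end{Lemma}

\begin{proof}
The loop lifts to a path from $\hat\imath_k$ to $h\hat\imath_k$, for some deck transformation $h$. One lift of $G$ meets $\hat\Sigma_k$ once, transversely, and misses all other lifts of $\Sigma_k$. Intersection numbers are homotopy invariant, so $h=1$.

By \eqref{eq:homology} and the K\"unneth formula, a class in $H_3(W)$ is determined by its intersection with the slice $\hat X\times\{0\}$. Hence $\Phi$ is homologous to $\hat\Sigma_k\times S^1$, and $g\Phi$ is homologous to $g\hat\Sigma_k\times S^1$. These two cycles are disjoint because $i_k$ is an embedding.
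\end{proof}

\begin{Proposition}\label{prop:key}
Let $D\subset T^2$ be a closed disk. Suppose that $f_t:T^2\to X_n$ is a continuous homotopy from $i_l$ to $i_k$ whose double points lie in $D$, meaning that $f_t(p)=f_t(q)$ and $p\neq q$ imply $p\in D$. Then $k=l$.
\end{Proposition}

\begin{proof}
Since $U$ is convex, there is a smooth path $v_t$, $t\in[0,\frac12]$, of admissible loops from $w_k$ to $w_l$. After a perturbation, $e$ is a regular value of the map $v(u,t)=v_t(u)$ on the rectangle $J\times[0,\frac12]$. Form a loop of maps by running through $i_{v_t}$ for $t\in[0,\frac12]$ and through the given homotopy for $t\in[\frac12,1]$, both taken to be stationary near their ends. Let $\Phi$ be the track given by Lemma \ref{lem:loop}. The maps $\Phi$ and $g\Phi$ are disjoint near $t=0$ and $t=\frac12$, so we can compute $\Phi\cdot g\Phi$ over the two halves separately.

\emph{The first half.} By Lemma \ref{lem:graph}, the intersections occur where $u\in J$. There $\Phi$ and $g\Phi$ are the graphs $z=v(u,t)$ and $z=e$. So they meet transversely, in one $\theta$-circle for each point of $v^{-1}(e)$. Up to one overall sign, each circle is oriented by the local degree of $v$ at that point. The local degrees add up to the winding number about $e$ of $v$ on the boundary of the rectangle, which is $\pm(l-k)$. This half therefore contributes $\pm(l-k)\beta$, where $\beta\in H_1(W)$ is the class of a $\theta$-circle.

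\emph{The second half.} Suppose that $\Phi(p,t)=g\Phi(q,t)$. Then $f_t(p)=f_t(q)$, and $p\neq q$ because $g$ acts freely. So $p\in D$. Perturb the two maps independently over the interior of this half to make them smooth and transverse. If the perturbation is small, then by compactness $p$ stays in a slightly larger disk $D'$ at every intersection. The intersection circles then map to $W$ through the contractible space $D'\times[\frac12,1]$, so they contribute zero.

Lemma \ref{lem:loop} now gives $(l-k)\beta=0$. By \eqref{eq:homology}, $\beta$ has infinite order, so $k=l$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The admissible loops form a convex set, so the $j_{w_k}$ are mutually homotopic, and so are the $i_k$. The sphere $G$ meets $\Sigma_k$ only at the point $G\cap R$, so it is a common geometric dual. By Lemma \ref{lem:sum}, the pairs $(X,\Sigma_k)$ are all diffeomorphic, and hence so are the complements.

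(2) Suppose that $0\in S(i_k,i_l)$. Then $i_l$ is joined to $i_k$ by an isotopy, followed by a homotopy that fixes $H_0\cup H_1$ and keeps $H_2$ away from the image of the interior of $H_0\cup H_1$. All double points of the combined homotopy lie in $H_2$. Proposition \ref{prop:key}, with $n=0$ and $D=H_2$, gives $k=l$.

(3) The complement of $\Sigma_k\cup\Sigma_l$ is connected, so we may assume that the stabilizations are made in the balls chosen in Section \ref{sec:constr}. An isotopy from $i_l$ to $i_k$ in $X_n$ has no double points, so Proposition \ref{prop:key} gives $k=l$.
\end{proof}

\begin{remark}
The images $\Sigma_k$ are also pairwise non-isotopic in every $X_n$. An isotopy of images joins $i_k$ to $i_l\circ\psi$ for some homeomorphism $\psi$ of $T^2$. Since $i_k$ and $i_l$ induce the same injection on $H_1$, the map $\psi$ acts trivially on $H_1(T^2)$. It is therefore isotopic to the identity, and Proposition \ref{prop:key} applies.
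\end{remark}

\end{document}
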